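\documentclass[a4paper,12pt]{article}
\usepackage[vscale=0.85,includefoot]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{\bf On the singularities of generic polar varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
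\noindent
Bank, Giusti, Heintz, Safey El Din and Schost proved that the generic classic
and dual polar varieties of a $d$--dimensional variety $S$ are normal and
Cohen--Macaulay at the regular points of $S$, and that the $i$th one is smooth
there if $2i+2>d$. We determine exactly when it is smooth, for every $S$ and
every $i$.

If $S$ is irreducible and none of its generic classic polar varieties is empty,
the $i$th one is smooth at the regular points of $S$ if and only if $2i+2>d$ or
$S$ is a hypersurface in a variety whose $(i+1)$th generic polar variety is
empty. For dual polar varieties of real varieties the criterion becomes a
condition on principal curvatures. We also remove the dimension and
non--emptiness hypotheses from the degree estimate of the same authors.
\end{abstract}

\section{Preliminaries and results}\label{s:1}

Throughout, $S$ is a closed reduced subvariety of $\A^n:=\C^n$ of pure
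codimension $p\ge1$ and dimension $d:=n-p\ge 1$. It need not be a complete
intersection. We write $S_{reg}$ for its regular locus, $V$ for the space of
linear forms on $\C^n$, and $\langle x,y\rangle:=\sum_l x_ly_l$. For
$x\in S_{reg}$ let $T_x\subset\C^n$ be the tangent space and $N_x\subset V$ its
annihilator, so that $V/N_x=T_x^*$. If $S$ is given by a reduced regular
sequence, $N_x$ is the row space of the Jacobian at $x$.

Fix $1\le i\le d$ and a complex $((d-i+1)\times n)$--matrix $a$ of full rank,
with rows $a_k$. The {\em classic polar variety} $W_i(S,a)$ is the closure of
the set of points $x\in S_{reg}$ for which the forms
$\langle a_k,\cdot\rangle$ are linearly dependent on $T_x$. The {\em dual polar
variety} $\ol W_i(S,a)$ is defined in the same way with the forms
$\langle a_k-x,\cdot\rangle$. In \cite{BGHSS} these varieties are called
$W_{\ul K(\ul a)}(S)$ and $W_{\ol K(\ol a)}(S)$.

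The classic polar variety depends only on the span $E$ of the forms
$\langle a_k,\cdot\rangle$, and we also denote it by $W_i(S,E)$. Here $E$ ranges
over the Grassmannian $G_i$ of subspaces of $V$ of dimension $d-i+1$, that is,
of codimension $p+i-1$. We have
\[
W_i(S,E)\cap S_{reg}=\{x\in S_{reg}\mid N_x\cap E\ne0\}.
\]

The modern theory of classic polar varieties was developed by Piene \cite{Pi},
Teissier \cite{Te} and others. Their use in real equation solving is described
in \cite{BGHM}, and dual polar varieties were introduced for the same purpose in
\cite{BGHP}. Bank, Giusti, Heintz, Safey El Din and Schost showed that generic
polar varieties of both kinds are normal and Cohen--Macaulay at the points of
$S_{reg}$ (\cite{BGHSS}, Theorem 6 and Corollary 8). They gave two sufficient
conditions for smoothness at these points: the inequality $2i+2>d$
(\cite{BGHSS}, Proposition 9) and, in the classic case, $p=1$. They also
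constructed singular examples with $i=1$ and tested the sharpness of the
inequality by computer.

Transversality arguments \cite{Kl,Ma} show that the singular locus is
{\em empty or} of dimension $d-2i-2$. For the classic case this is pointed out
in \cite{BGHSS}. Later work on degeneracy loci and critical loci
\cite{BGHLMS,Br} contains the same kind of alternative. Positivity theorems
\cite{FL} decide it for smooth projective varieties with ample twisted normal
bundle. The emptiness of the polar variety itself is known to be governed by
the dual defect (see \cite{LZ} for a recent treatment). We know of no
corresponding criterion for its singular locus. To give one is the purpose of
this paper.

A {\em tangent pencil} is a pair $(x,L)$, where $x\in S_{reg}$ and
$L\subset N_x$ is a two--dimensional subspace. The {\em contact locus} of a
form $\nu\in V$, or of a subspace $L\subset V$, is the set of $y\in S_{reg}$
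with $\nu\in N_y$, respectively $L\subset N_y$. Our main result, Theorem
\ref{th:main} in Section \ref{s:3}, contains the following statement.

\smallskip
{\em Let $S$ be irreducible and $p\ge2$. The generic $i$th classic polar
variety is smooth at the points of $S_{reg}$ if and only if, for a general
tangent pencil $(x,L)$, the contact locus of $L$ has codimension at most $2i+1$
in $S$ at $x$, or the contact locus of some non--zero member of $L$ has
codimension at most $i$ in $S$ at $x$.}
\smallskip

An equivalent condition involves only ranks of second fundamental forms. Thus
singularity can be certified by linear algebra at a single point of $S$. When
the dual defect is not too large, Theorem \ref{th:hyp} turns the criterion into
a classification, whose simplest case is the following.

\smallskip
{\em Let $S$ be irreducible, let $2i+2\le d$ and suppose that the generic
$(2i+2)$th classic polar variety of $S$ is non--empty. Then the $i$th one is
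smooth at the points of $S_{reg}$ if and only if $S$ lies in an irreducible
variety of dimension $d+1$ whose generic $(i+1)$th classic polar variety is
empty.}
\smallskip

In Section \ref{ss:ex} we show that the non--emptiness hypothesis of Theorem
\ref{th:hyp} cannot be weakened. For $i=1$ we list all varieties with a smooth
generic polar variety, without any such hypothesis.

Dual polar varieties are reduced to classic ones in Section \ref{s:2}, so the
criterion covers them too. In Section \ref{s:4} we make it explicit for real
varieties. For instance, the first generic dual polar variety of an irreducible
real hypersurface of dimension at least four is smooth at the points of
$S_{reg}$ exactly when the hypersurface is conformally flat.

Section \ref{s:5} deals with the degree estimate of \cite{BGHSS}, Theorem 13,
which assumes that a whole chain of polar varieties has the expected
dimensions. We bound the degrees of all components of all polar varieties.

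We use the following terminology.

\begin{definition}
A statement about $W_i(S)$ or $\ol W_i(S)$ is understood to concern
$W_i(S,a)$ or $\ol W_i(S,a)$ for {\em generic} $a$, that is, for all $a$ in
some non--empty Zariski open set. A polar variety is {\em smooth on $S_{reg}$}
if none of its singular points lies in $S_{reg}$ (it may be empty). Otherwise
it is {\em singular on $S_{reg}$}.
\end{definition}

\section{Local structure of generic polar varieties}\label{s:2}

This section collects tools, all obtained by standard methods. The first is the
classical lifting to a paraboloid. Let
\[
\widehat S:=\{(x,\tfrac12\langle x,x\rangle)\mid x\in S\}\subset\A^{n+1}.
\]
This variety has codimension $p+1$, and we identify its points with those of
$S$.

\begin{lemma}\label{l:lift}
Let $\widehat E$ be the span of the forms $\langle a_k,X\rangle-X_{n+1}$, where
$X=(X_1,\ldots,X_n)$. Then $\ol W_i(S,a)=W_i(\widehat S,\widehat E)$, and the
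map $a\mapsto\widehat E$ is dominant. Hence $\ol W_i(S)=W_i(\widehat S)$.
\end{lemma}

\begin{proof}
On $\widehat S$ the $k$th form equals
$\langle a_k,X\rangle-\frac12\langle X,X\rangle$, whose differential at $x$ is
$\langle a_k-x,\cdot\rangle$. This proves the equality. Any space of linear
forms on $\C^{n+1}$ which is not contained in $V$ has a basis in which all
coefficients of $X_{n+1}$ equal $-1$. This proves dominance.
\end{proof}

For $E\in G_i$ put $\Delta(E):=\{x\in S_{reg}\mid\dim(N_x\cap E)\ge2\}$.

\begin{proposition}\label{p:local}
Let $E$ be generic, $x\in S_{reg}$ and $c:=\dim(N_x\cap E)\ge1$. The analytic
germ of $W_i(S,E)$ at $x$ is the product of a smooth germ and the germ at $0$
of the variety of $(c\times(i+c-1))$--matrices of rank less than $c$.
Consequently $W_i(S,E)\cap S_{reg}$ has rational singularities. Its singular
locus is $\Delta(E)$, which is empty or of pure dimension $d-2i-2$.
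\end{proposition}

\begin{proof}
Cover $S_{reg}$ by finitely many Zariski open sets with trivial tangent bundle.
On each of them $(x,a)\mapsto a|_{T_x}$ is a submersion to the space of
$((d-i+1)\times d)$--matrices. By generic smoothness, for generic $a$ the map
$x\mapsto a|_{T_x}$ is transversal to all rank strata.

At the given point choose an invertible submatrix of size $d-i+1-c$. Its Schur
complement is a $(c\times(i+c-1))$--matrix vanishing at $x$. Transversality
means that its entries are part of a system of local coordinates on $S$. Near
$x$, the sets $W_i(S,E)$ and $\Delta(E)$ are the loci where this matrix has
rank at most $c-1$ and $c-2$. They have codimension $i$ and, if $c\ge2$,
$2i+2$.

The model variety is a point for $c=1$. For $c\ge2$ it is a non--linear cone,
hence singular at $0$. Its singularities are rational by \cite{Ke}.
\end{proof}

From now on, until the end of Section \ref{s:4}, we assume $S$ irreducible.
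Theorem \ref{th:main} will show that smoothness can be tested on any dense open
subset of $S$. A reducible variety may therefore be treated one component at a
time.

For $\nu\in N_x$, the function $\nu|_S$ has a critical point at $x$. Its Hessian
$Q_\nu$ is the {\em second fundamental form} in direction $\nu$. We regard it
as a symmetric bilinear form on $T_x$ or as a map $T_x\to T_x^*$. For a
subspace $L\subset N_x$ put
\[
\rk L:=\dim\sum_{\nu\in L}Q_\nu(T_x)=d-\dim\bigcap_{\nu\in L}\ker Q_\nu .
\]
The contact locus of $\nu$ is the critical set of $\nu|_{S_{reg}}$. Hence its
Zariski tangent space at $x$ lies in $\ker Q_\nu$.

Let $\Con:=\{(x,[\nu])\mid x\in S_{reg},\ [\nu]\in\P(N_x)\}$, a smooth
irreducible variety of dimension $n-1$. Let $\check\P^n$ be the space of
hyperplanes of $\P^n$. We define maps
\[
\gamma:\Con\to\P(V),\qquad \eta:\Con\to\check\P^n
\]
by sending $(x,[\nu])$ to $[\nu]$ and to the hyperplane $\{\nu=\nu(x)\}$,
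respectively. For $p\ge2$ the tangent pencils form a smooth irreducible variety
$\Pen$ of dimension $d+2(p-2)$.

\begin{lemma}\label{l:diff}
Along any holomorphic curve with $\nu(t)\in N_{x(t)}$ one has
\begin{equation}\label{e:diff}
\nu'|_{T_x}=-Q_\nu(x',\cdot).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The differential of $\gamma$ at $(x,[\nu])$ has rank
$p-1+\rk Q_\nu$. Its image contains the tangent space of $\P(N_x)$.
\item[(ii)] The differentials of $\gamma$ and $\eta$ have the same kernel.
\item[(iii)] The differential of $\Pen\to\Gr(2,V)$ at $(x,L)$ has rank
$2(p-2)+\rk L$. The differential of the Gauss map $x\mapsto N_x$ has rank
$\rk N_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w(t)\in T_{x(t)}$. Differentiating $\nu(w)=0$ gives
$\nu'(w)=-\nu(w')=-Q_\nu(x',w)$, which is (\ref{e:diff}). Moving $[\nu]$ or $L$
with $x$ fixed contributes $p-1$ or $2(p-2)$ to the rank, and (\ref{e:diff})
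computes the differential modulo $N_x$. This gives (i) and (iii). Since
$\nu(x')=0$, the derivative of the affine function $\nu-\nu(x)$ is
$\nu'-\nu'(x)$. It is proportional to $\nu-\nu(x)$ if and only if $\nu'$ is
proportional to $\nu$. This gives (ii).
\end{proof}

Let $r(S)$ be the maximum of $\rk Q_\nu$. Let $g(S)$ be the maximum of
$\rk N_x$, which is the dimension of the Gauss image. We put
$r(\A^n):=g(\A^n):=0$. The closure of $\eta(\Con)$ is the projectively dual
variety $S^\vee$. Lemma \ref{l:diff} yields the classical facts
\begin{equation}\label{e:dual}
\dim S^\vee=\dim\gamma(\Con)=p-1+r(S),\qquad
W_j(S)\neq\emptyset\iff j\le r(S).
\end{equation}
We shall use the Biduality Theorem (\cite{Tev}, Chapter 1). It says that
$Z^{\vee\vee}=Z$ for an irreducible proper subvariety $Z$ of projective space,
and that a general tangent hyperplane touches $Z$ along a linear space.

\section{A smoothness criterion for generic polar varieties}\label{s:3}

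We begin with a statement of linear algebra. It belongs to the theory of
Kronecker pencils, but we give a direct proof.

\begin{lemma}\label{l:pencil}
Let $A,B:U\to U'$ be linear maps of finite--dimensional complex vector spaces
and let $k\ge1$. There is a $k$--dimensional subspace $K\subset U$ with
$\dim(AK+BK)=2k$ if and only if
\[
\dim(AU+BU)\ge2k\quad\text{and}\quad
\rk(\lambda A+\mu B)\ge k\ \text{ for all }(\lambda,\mu)\ne0 .
\]
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency we use induction on $\dim U+\dim U'$. We may
replace $U$ by a subspace, or $U'$ by a quotient, whenever the two conditions
survive. We may also assume $U'=AU+BU$. Denote the members of the pencil by
$C_t$, $t\in\P^1$.

Suppose $\dim U'>2k$. The images of those $C_t$ which have rank exactly $k$
fill a set of dimension at most $k+1\le2k$. Dividing $U'$ by a non--zero vector
outside this set preserves both conditions. So we may assume $\dim U'=2k$. If
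$\dim U=k$, we take $K=U$.

Suppose $\dim U\ge k+2$, and restrict to $\ker\varphi$ for some
$0\ne\varphi\in U^*$. The second condition is lost only if $\varphi$ lies in
the image of $C_t^T$ for some $t$ with $\rk C_t=k$. These $\varphi$ form a set
of dimension at most $k+1$. The first condition is lost only if some non--zero
form $\omega$ on $U'$ satisfies $A^T\omega,B^T\omega\in\C\varphi$. These two
forms are not both zero. Hence, for some $t$,
\[
C_t^T\omega=0\quad\text{and}\quad
\varphi\in A^T(\ker C_t^T)\cup B^T(\ker C_t^T).
\]
As $\dim\ker C_t^T\le k$, these $\varphi$ also form a set of dimension at most
$k+1$. Thus a general $\varphi$ preserves both conditions.

There remains the case $\dim U=k+1$. The kernel $R$ of the map
$U\oplus U\to U'$, $(u,u')\mapsto Au+Bu'$, has dimension two. For
$\varphi\in U^*$ define $M_\varphi:R\to\C^2$ by
$M_\varphi(u,u'):=(\varphi(u),\varphi(u'))$. If some $M_\varphi$ is invertible,
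we take $K=\ker\varphi$. Otherwise the $M_\varphi$ form a linear space of
singular $(2\times2)$--matrices. They then have a common non--zero kernel
vector, which is impossible, or their images lie in one line $\C(\lambda,\mu)$.
In the latter case all elements of $R$ have the form $(\lambda v,\mu v)$. So the
kernel of $\lambda A+\mu B$ has dimension at least two and its rank is less than
$k$, a contradiction.
\end{proof}

For $p\ge2$ and $i<d$ consider
\[
\mathcal I:=\{(x,L,E)\in\Pen\times G_i\mid L\subset E\}
\]
with its projection $\pi:\mathcal I\to G_i$. This is a Grassmann bundle over
$\Pen$. It is smooth and irreducible of dimension $\dim G_i+d-2i-2$. The next
lemma amounts to a computation of the intrinsic derivative of Porteous
\cite{Po}.

\begin{lemma}\label{l:sub}
Let $(x,L,E)\in\mathcal I$ satisfy $N_x\cap E=L$. Let $\nu_1,\nu_2$ be a basis
of $L$ and let $K\subset T_x$ be the subspace annihilated by $E$. Then
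$\dim K=i+1$, and $\pi$ is a submersion at $(x,L,E)$ if and only if
\[
\dim(Q_{\nu_1}K+Q_{\nu_2}K)=2i+2 .
\]
For given $(x,L)$, every $(i+1)$--dimensional subspace $K\subset T_x$ arises in
this way.
\end{lemma}

\begin{proof}
The image of $E$ in $T_x^*$ has dimension $d-i-1$, whence $\dim K=i+1$.
Conversely, given $K$, we obtain $E$ by adding to $L$ a lift to $V$ of the
annihilator of $K$ in $T_x^*$.

The tangent space of $G_i$ at $E$ is $\Hom(E,V/E)$. Moving $E$ with $(x,L)$
fixed produces all homomorphisms which vanish on $L$. We may therefore pass to
the quotient $\Hom(L,V/E)$. Moving $L$ inside $N_x$ produces its subspace
$\Hom(L,(N_x+E)/E)$. The remaining quotient is
$\Hom(L,V/(N_x+E))=\Hom(L,K^*)$. By (\ref{e:diff}), a motion of $x$ in
direction $v$ contributes to it the element $\nu\mapsto-Q_\nu(v,\cdot)|_K$. The
resulting map $T_x\to\Hom(L,K^*)$ is surjective if and only if its transpose
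$L\otimes K\to T_x^*$ is injective.
\end{proof}

The third lemma integrates a rank condition to a statement about contact.

\begin{lemma}\label{l:div}
Let $p\ge2$. Suppose that a general tangent pencil has rank at least $2i+2$,
and that every tangent pencil contains some $\nu\ne0$ with $\rk Q_\nu\le i$.
Then there is an irreducible hypersurface $D\subset\Con$ which dominates $S$
and satisfies
\[
\dim\gamma(D)=\dim\eta(D)\le p+i-2 .
\]
\end{lemma}

\begin{proof}
The closed subset $\{\rk Q_\nu\le i\}$ of $\Con$ is proper, since otherwise all
pencils would have rank at most $2i$. It meets every line of every fiber
$\P(N_x)$, so it has codimension at most one in each fiber. Hence it has an
irreducible component $D$ of dimension $n-2$ which dominates $S$. Let $Z$ be
the closure of $\gamma(D)$. By Lemma \ref{l:diff} we have
$\dim\eta(D)=\dim Z\le p+i-1$.

Suppose that $\dim Z=p+i-1$. For general $(x,[\nu])\in D$, the point $[\nu]$ is
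regular on $Z$, and the tangent space of $Z$ there lies in the image of
$d\gamma$. This image has dimension at most $p+i-1$, so the two spaces are
equal. By Lemma \ref{l:diff}\,(i), all lines of $\P(N_x)$ through $[\nu]$ are
tangent to $Z$.

The triples $(x,[\nu],L)$ with $(x,[\nu])\in D$, $(x,L)\in\Pen$ and $\nu\in L$
form an irreducible variety. It dominates both $D$ and $\Pen$. Therefore, for a
general tangent pencil, the line $\P(L)$ is tangent to $Z$ at a regular point.
Such lines form a family of dimension at most $2\dim Z-1=2p+2i-3$. But by Lemma
\ref{l:diff}\,(iii) the lines $\P(L)$ form a family of dimension at least
$2(p-2)+2i+2=2p+2i-2$. This is a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $S$ be irreducible and $1\le i\le d$. The following conditions are
equivalent.
\begin{itemize}
\item[(i)] $W_i(S)$ is smooth on $S_{reg}$.
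\item[(ii)] For every tangent pencil $(x,L)$, either $\rk L\le2i+1$, or $L$
contains some $\nu\ne0$ with $\rk Q_\nu\le i$.
\item[(iii)] Either $p=1$, or a general tangent pencil $(x,L)$ has one of the
following properties:
\begin{itemize}
\item[(a)] the contact locus of $L$ has dimension at least $d-2i-1$ at $x$;
\item[(b)] the contact locus of some non--zero $\nu\in L$ has dimension at
least $d-i$ at $x$.
\end{itemize}
\end{itemize}
If they fail, the singular locus of $W_i(S)\cap S_{reg}$ has pure dimension
$d-2i-2$ and meets any dense open subset of $S$ fixed in advance. The same
holds for $\ol W_i(S)$, with (ii) and (iii) applied to $\widehat S$.
\end{theorem}

\begin{proof}
If $p=1$ or $i=d$, then $\Delta(E)$ is empty and all three conditions hold. So
let $p\ge2$ and $i<d$.

By Proposition \ref{p:local}, (i) fails if and only if $\pi$ is dominant. This
happens if and only if $\pi$ is a submersion at some point of the dense open
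subset of $\mathcal I$ where $N_x\cap E=L$. By Lemma \ref{l:sub}, and Lemma
\ref{l:pencil} with $k=i+1$, this is the negation of (ii). If $\pi$ is
dominant, so is its restriction to any dense open subset of $\mathcal I$. With
Proposition \ref{p:local}, this gives the assertion about the singular locus.

Assume (ii). The fibers of $\Pen\to\Gr(2,V)$ are the contact loci of pencils. By
Lemma \ref{l:diff}\,(iii), they have dimension $d-\rk L$ at a general point of
$\Pen$. Thus (a) holds if a general pencil has rank at most $2i+1$. Otherwise
take $D$ as in Lemma \ref{l:div}. At each of their points, the fibers of
$\gamma|_D$ have dimension at least $(n-2)-(p+i-2)=d-i$. For a general pencil
the line $\{x\}\times\P(L)$ meets $D$. Hence (b) holds.

Assume (iii). Tangent spaces of contact loci lie in the kernels of the
corresponding forms $Q_\nu$. So a general pencil satisfies the alternative in
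(ii). Since $\P(L)$ is complete, this alternative defines a closed subset of
$\Pen$, and (ii) follows.

The dual case follows from Lemma \ref{l:lift}.
\end{proof}

\begin{observation}\label{o:avoid}
Let $p\ge2$. Suppose that a closed set $\Gamma\subset\P(V)$ of dimension at
most $p+i-2$ contains a hyperplane of $\P(N_x)$ for all $x$ in a dense open
subset of $S$. Then $W_i(S)$ is smooth on $S_{reg}$.
\end{observation}

Indeed, a generic $\P(E)$ misses $\Gamma$. Hence $\Delta(E)$ misses that open
subset, and Theorem \ref{th:main} applies.

As a first illustration, let $p\ge2$ and let $S$ be the affine part of a smooth
projective complete intersection of hypersurfaces of degree at least two. Every
hyperplane is tangent to it at finitely many points only (\cite{La}, Section
6.3.A). A form is constant on each component of its contact locus, so the
contact loci of non--zero forms are finite. Hence the singular locus of $W_i(S)$
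has dimension exactly $d-2i-2$ whenever this number is non--negative. This
agrees with the positivity theorem of \cite{FL} and with the computations in
\cite{BGHSS}, Section 5.

\subsection{Hypersurfaces of dual defective varieties}

Each of the two sufficient conditions of \cite{BGHSS} has a natural extension.
In $2i+2>d$ one may replace $d$ by $g(S)$. In the condition that $S$ be a
hypersurface of $\A^n$, one may replace $\A^n$ by any variety $Y$ with
$W_{i+1}(Y)=\emptyset$, that is, with $r(Y)\le i$. We show that nothing else
occurs when $W_{2i+1}(S)\ne\emptyset$. A local relative of the construction of
$Y$ below is the method of ruled extensions of submanifolds \cite{DT1}.

\begin{theorem}\label{th:hyp}
Each of the following conditions implies that $W_i(S)$ is smooth on $S_{reg}$:
\begin{itemize}
\item[(A)] $g(S)\le2i+1$;
\item[(B)] $S$ lies in an irreducible closed subvariety $Y\subset\A^n$ of
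dimension $d+1$ with $r(Y)\le i$.
\end{itemize}
Conversely, if $r(S)\ge2i+1$ and $W_i(S)$ is smooth on $S_{reg}$, then (A) or
(B) holds.
\end{theorem}

\begin{proof}
For $p=1$, smoothness holds and so does (B), with $Y=\A^n$. Let $p\ge2$.
Condition (A) implies Theorem \ref{th:main}\,(ii), because $\rk L\le g(S)$.

Assume (B). Choose a prime divisor $S'$ above $S$ in the normalization of $Y$.
At a general point of $S'$, with image $x\in S$, the normalization is smooth,
the Gauss map of $Y$ extends regularly, and $S'\to S$ is \'etale. The value of
the Gauss map there is a subspace $H\subset V$ of dimension $p-1$. By continuity
$H$ annihilates the image of the tangent space of the normalization, and hence
$T_x$. So $H$ is a hyperplane of $N_x$. By (\ref{e:dual}), the limits of
conormal directions of $Y$ form a closed subset of $\P(V)$ of dimension
$p-2+r(Y)\le p+i-2$. Thus Observation \ref{o:avoid} applies.

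We turn to the converse. Suppose first that all tangent pencils have rank at
most $2i+1$. At a general $x$ choose $\nu$ with $\rk Q_\nu\ge2i+1$. Then
$\ker Q_\nu\subset\ker Q_{\nu'}$ for all $\nu'\in N_x$, and $g(S)=2i+1$.

Otherwise Lemma \ref{l:div} applies. Let $Z\subset\check\P^n$ be the closure of
$\eta(D)$ and put $\ol Y:=Z^\vee\subset\P^n$. It suffices to prove that
$S\subset\ol Y$ and $\dim\ol Y=d+1$. Indeed, for $Y:=\ol Y\cap\A^n$, biduality
and (\ref{e:dual}) then give $p-2+r(Y)=\dim Z\le p+i-2$.

Choose a projective desingularization $\widetilde Z\to Z$ on which the embedded
tangent spaces of $Z$ extend to a regular family of linear spaces
$\tau_t\subset\check\P^n$, $t\in\widetilde Z$. Let $\Lambda_t\subset\P^n$ be the
intersection of the hyperplanes belonging to $\tau_t$. Then
\[
C:=\{(t,y)\in\widetilde Z\times\P^n\mid y\in\Lambda_t\}
\]
is smooth, projective and irreducible of dimension $n-1$. The projection
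$q:C\to\P^n$ has image $\ol Y$.

Along a curve in $D$, the derivative $\nu'-\nu'(x)$ of the equation of the
tangent hyperplane vanishes at $x$. By generic smoothness of $D\to Z$, a general
point $(x,[\nu])$ of $D$ therefore satisfies $x\in\Lambda_t$, where $t$ is the
point above $\eta(x,[\nu])$. This embeds an open subset of $D$ in $C$. Its
closure is an irreducible hypersurface $\widetilde D\subset C$, and
$q(\widetilde D)$ is the projective closure of $S$. In particular
$S\subset\ol Y$.

Now we use the hypothesis on $r(S)$. The variety
$\{(t,h)\mid t\in\widetilde Z,\ h\in\tau_t\}$ has dimension
$2\dim Z\le2p+2i-4$, whereas $\dim S^\vee\ge p+2i$. Hence there is a dense open
set $O\subset S^\vee$ such that
\begin{equation}\label{e:bad}
\dim\{t\in\widetilde Z\mid h\in\tau_t\}\le p-4\qquad\text{for all }h\in O,
\end{equation}
where a negative bound means that the set is empty.

The differentials of the polynomials vanishing on $S$ fill each $N_x$. We can
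therefore choose such a polynomial $F$ and a dense open set
$S^\circ\subset S_{reg}$ with the following property: for $x\in S^\circ$ one has
$d_xF\ne0$ and $h_x:=\eta(x,[d_xF])\in O$. Put
\[
U:=Y\setminus(S\setminus S^\circ),\qquad C_U:=q^{-1}(U),\qquad
D_U:=\widetilde D\cap C_U,
\]
and let $f$ be the regular function $F\circ q$ on $C_U$. It vanishes on $D_U$,
and $q(D_U)=S^\circ$.

Let $(t,x)\in D_U$ with $h_x\notin\tau_t$. Then $\Lambda_t\not\subset h_x$, so
the restriction of $F$ to $\Lambda_t$ has non--zero differential at $x$. Thus
$df\ne0$ at $(t,x)$. By (\ref{e:bad}), the zeros of $df$ on $D_U$ form a set of
dimension at most $d+p-4=n-4$. In particular $f\ne0$, and $D_U$ is an
irreducible component of $\{f=0\}$.

If another component met $D_U$, their intersection would have dimension $n-3$,
because $C$ is smooth. The differential $df$ would vanish on this intersection,
which is impossible. So $D_U$ is a {\em connected} component of $\{f=0\}$.

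Let $C_U\to Y'\to U$ be the Stein factorization of $q$. The variety $Y'$ is
irreducible and finite over $U$. The first map is proper and surjective with
connected fibers. It therefore maps $D_U$ onto a connected component of the zero
set of $F$ in $Y'$. By Krull's Principal Ideal Theorem, this component has
dimension $\dim Y-1$. It maps finitely onto $S^\circ$. Hence $\dim Y=d+1$.
\end{proof}

Condition (B) is satisfied by many varieties of large codimension. If $Y$ is
swept out by linear spaces of codimension $b$ in $Y$, its second fundamental
forms at a general point vanish on a subspace of codimension $b$. Hence
$r(Y)\le2b$. So {\em every} irreducible hypersurface $S$ of such a $Y$ has
$W_i(S)$ smooth on $S_{reg}$ for all $i\ge2b$.

For the first polar variety we obtain a complete list.

\begin{corollary}\label{c:first}
$W_1(S)$ is smooth on $S_{reg}$ if and only if one of the following holds:
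\begin{itemize}
\item[(i)] $g(S)\le3$;
\item[(ii)] a general point of $S$ lies on a $(d-1)$--dimensional affine linear
space contained in $S$;
\item[(iii)] $S$ is a hypersurface in an irreducible variety $Y$ with
$g(Y)\le1$.
\end{itemize}
\end{corollary}

\begin{proof}
A linear space of quadratic forms of rank at most one is spanned by a single
square. Hence the conditions $r\le1$ and $g\le1$ are equivalent. By Theorem
\ref{th:hyp}, (i) and (iii) are sufficient. In case (ii), the forms $Q_\nu$ at a
general point have a common linear factor. So all pencils have rank at most
three, and Theorem \ref{th:main} applies.

For necessity, Theorem \ref{th:hyp} settles the case $r(S)\ge3$. There remains
the case $r(S)=2$, $g(S)\ge4$. By Bertini's theorem, a linear system of
reducible quadrics has a fixed component or is composed with a pencil of
hyperplanes. At a general $x$, the second possibility would give $g(S)\le2$.
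Therefore $Q_\nu=\ell\,u_\nu$ with a fixed linear form $\ell$ on $T_x$. The
restrictions of the forms $u_\nu$ to $\{\ell=0\}$ span a space of dimension
$g(S)-1\ge3$.

By biduality, the contact locus of a general $\nu\in N_x$ is, near $x$, a linear
space of dimension $d-2$. Its direction is $\ker Q_\nu=\{\ell=u_\nu=0\}$. As
$\nu$ varies, these kernels fill a dense subset of $\{\ell=0\}$. Hence
$x+\{\ell=0\}\subset S$.
\end{proof}

Suppose that $d\ge4$ and that the projective closure of $S$ is smooth. By Zak's
Theorem on Tangencies (\cite{Za}, Chapter I), an $m$--plane which does not
contain $S$ is tangent to $S$ along a set of dimension at most $m-d$. In case
(i) this forces $S$ to be linear. In case (iii) the limits of tangent spaces of
$Y$ form a family of $(d+1)$--planes of dimension at most one. One of them is
tangent to $S$ along a set of dimension at least $d-1$, and so contains $S$.
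Thus {\em $W_1(S)$ is smooth if and only if $S$ lies in a $(d+1)$--plane or is
swept out by $(d-1)$--planes.}

\subsection{A family of exceptional smooth polar varieties}\label{ss:ex}

One might expect that property (b) of Theorem \ref{th:main} always comes from
condition (B), at least when (a) fails. The following examples disprove this.
They satisfy $r(S)=2i$, so the hypothesis $r(S)\ge2i+1$ in Theorem \ref{th:hyp}
cannot be lowered.

Let $b\ge3$ and $i:=2b-1$. Let $\A^n$ be the space of polynomial maps
$s:\C^b\to\C^{b+1}$ of degree at most two. For
$\theta=(t,u_2,\ldots,u_b)\in\C^b\times\C^{b-1}$ put
\[
\Phi_\theta(s):=\Big(s(t),\ \partial_1s(t)+\sum_{j=2}^bu_j\,\partial_js(t)\Big)
\in\C^{2b+2}.
\]
The set $\widetilde S:=\{(\theta,s)\mid\Phi_\theta(s)=0\}$ is a vector bundle of
total dimension $n-3$. Let $S$ be the closure of its image in $\A^n$. In other
words, $S$ is the closure of the set of maps which fail to be immersive at one
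of their zeros.

After an affine change of $t$, we may compute at $\theta=0$ and at a general
$s\in\ker\Phi_0$. Subscripts denote partial derivatives at $t=0$, and $j$ ranges
from $2$ to $b$. The derivatives of $\Phi_\theta(s)$ with respect to $\theta$
are the $2b-1$ vectors
\[
(0,s_{11}),\qquad(s_j,s_{1j}),\qquad(0,s_j).
\]
They are independent. Hence $\widetilde S\to S$ is generically \'etale and
$p=3$. The space $N_s$ consists of the forms $\nu=(\alpha,\beta)\circ\Phi_0$,
where the pair of covectors $(\alpha,\beta)$ annihilates these vectors.

The forms with $\beta=0$ make up a two--dimensional subspace of $N_s$. They are
of type $\sigma\mapsto\alpha(\sigma(t))$. All forms of this type fill a subset
of $\P(V)$ of dimension $2b=p+i-2$. By Observation \ref{o:avoid}, $W_i(S)$ is
smooth on $S_{reg}$.

Next we compute ranks. On $\widetilde S$ we have
$\nu=-(\alpha,\beta)\circ(\Phi_\theta-\Phi_0)$. Hence $Q_\nu$ vanishes on the
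subspace $\ker\Phi_0$ of $T_s$, which has codimension $2b-1=i$. Up to sign, the
pairing of $\sigma\in\ker\Phi_0$ with the $\theta$--directions is given by the
$i$ linear forms
\[
\beta(\sigma_{11}),\qquad\alpha(\sigma_j)+\beta(\sigma_{1j}),\qquad
\beta(\sigma_j).
\]
For $\beta\ne0$ they are independent. Then $\rk Q_\nu=2i$, and $\ker Q_\nu$ is
their common zero set in $\ker\Phi_0$. Thus $r(S)=2i$.

A general pencil $L$ is spanned by such a $\nu$ and a form $(\alpha',0)$ with
$\alpha'$ independent of $\beta$. The latter adds the $b-1$ independent
conditions $\alpha'(\sigma_j)=0$. So $\rk L=2i+b-1\ge2i+2$, and both (a) and (A)
fail.

Finally, suppose that (B) holds with some $Y$. Then $\dim Y^\vee\le2b$. By the
first part of the proof of Theorem \ref{th:hyp}, $\eta^{-1}(Y^\vee)$ contains an
irreducible hypersurface of $\Con$ which dominates $S$. The fibers of $\eta$ on
it have dimension at least $n-2-2b=d-i$, so $\rk Q_\nu\le i$ there. It must
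therefore be the hypersurface $\beta=0$.

The image of this hypersurface is dense in the irreducible $2b$--dimensional
variety $Z$ of hyperplanes $\{\alpha(\sigma(t))=0\}$, as one sees by applying
translations of $t$ and $GL_{b+1}$. Hence $Y^\vee=Z$, and $Y$ is the affine part
of $Z^\vee$. But $Z^\vee$ is the closure of the set of maps $s$ with $s(t)=0$
and $\alpha\circ d_ts=0$ for some $t$ and some $\alpha\ne0$. This is the set of
all maps having a zero, and it has dimension $n-1=d+2$. So (B) fails as well.

\section{Real dual polar varieties and principal curvatures}\label{s:4}

Call $x\in S_{reg}$ {\em non--isotropic} if the restriction $I$ of
$\langle\cdot,\cdot\rangle$ to $T_x$ is non--degenerate. At such a point the
{\em shape operators} $I^{-1}Q_\nu$, $\nu\in N_x$, are defined. A {\em sphere}
is a non--constant polynomial $\frac\kappa2\langle X,X\rangle+\nu+c$, with
$\kappa,c\in\C$ and $\nu\in V$, taken up to a scalar factor. It {\em touches}
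$S$ at $x$ if its restriction to $S$ vanishes at $x$ together with its
differential. Spheres correspond to hyperplanes of $\A^{n+1}$, and touching
corresponds to tangency with $\widehat S$.

\begin{theorem}\label{th:dual}
Suppose that $S$ has a non--isotropic point and that $2i+2\le d$. The following
conditions are equivalent.
\begin{itemize}
\item[(i)] $\ol W_i(S)$ is smooth on $S_{reg}$.
\item[(ii)] Every shape operator of $S$ has an eigenspace of dimension at least
$d-i$.
\item[(iii)] $\widehat S$ lies in an irreducible closed subvariety
$Y\subset\A^{n+1}$ of dimension $d+1$ with $r(Y)\le i$.
\end{itemize}
For $p=1$ they are also equivalent to the following condition.
\begin{itemize}
\item[(iv)] There is an algebraic family of spheres of dimension at most $i$
such that $S$ is touched at a general point by some member of the family.
\end{itemize}
\end{theorem}

\begin{proof}
The conormal space of $\widehat S$ at $x$ is
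$\widehat N_x=N_x\oplus\C\nu_0$, where $\nu_0:=X_{n+1}-\langle x,X\rangle$. The
second fundamental form in direction $\nu+\kappa\nu_0$ is $Q_\nu+\kappa I$.
Hence $r(\widehat S)=g(\widehat S)=d$. Lemma \ref{l:lift} and Theorem
\ref{th:hyp} give the equivalence of (i) and (iii).

Suppose that (ii) fails for some $\nu$. Then the pencil spanned by $\nu$ and
$\nu_0$ has rank $d$, and all its non--zero members have rank greater than $i$.
By Theorem \ref{th:main}, (i) fails.

Suppose that (ii) holds, and let $x$ be non--isotropic. The members of rank at
most $i$ form a closed subset of $\P(\widehat N_x)$. It avoids $[\nu_0]$ and
meets every line through $[\nu_0]$. So it has codimension one and meets every
line. Thus the closed condition (ii) of Theorem \ref{th:main} holds for general,
and hence for all, tangent pencils of $\widehat S$. This gives (i).

If $p=1$, then $\widehat S$ has codimension two. Lemma \ref{l:div} shows that
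(i) implies (iv), and Observation \ref{o:avoid} gives the converse.
\end{proof}

\begin{corollary}\label{c:real}
Let $S$ be defined over $\R$ and suppose that $M:=S_{reg}\cap\R^n$ is
non--empty.
\begin{itemize}
\item[(i)] $\ol W_i(S)$ is singular on $S_{reg}$ if and only if $2i+2\le d$ and,
for some normal vector at some point of $M$, all principal curvatures have
multiplicity less than $d-i$.
\item[(ii)] Suppose that $\ol W_i(S)$ is singular on $S_{reg}$, and let
$\Omega\subset M$ be non--empty and open in the Euclidean topology. Then there
is a non--empty Euclidean open set of real matrices $a$ for which the singular
points of $\ol W_i(S,a)$ in $\Omega$ form a set of real dimension $d-2i-2$. The
analogous statement holds for classic polar varieties.
\end{itemize}
\end{corollary}

\begin{proof}
On a smooth irreducible variety defined over $\R$, a non--empty Euclidean open
set of real points is Zariski dense. All points of $M$ are non--isotropic.
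Condition (ii) of Theorem \ref{th:dual} is Zariski closed on the non--isotropic
part of $\Con$, so it may be tested at real points. There the shape operators
are diagonalizable, and their eigenvalues are the principal curvatures. Since
$\ol W_i(S)$ is smooth on $S_{reg}$ when $2i+2>d$, this proves (i).

For (ii), form $\mathcal I$ for $\widehat S$, or for $S$ in the classic case.
Its real points above $\Omega$ are Zariski dense. So there is one at which $\pi$
is a submersion, $N_x\cap E=L$, and $E$ is generic. Near this point, the real
fibers of $\pi$ over all nearby real $E$ are non--empty manifolds of dimension
$d-2i-2$. They project injectively into $\Delta(E)\cap\Omega$. Proposition
\ref{p:local} completes the proof.
\end{proof}

For example, consider an ellipsoid $\sum c_lX_l^2=1$ with distinct positive
coefficients. At a vertex its principal curvatures are distinct. So
$\ol W_i(S)$ is singular for every $i$ with $2i+2\le d$.

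By the theorem of Cartan and Schouten (\cite{DT2}, Chapter 16), a Euclidean
hypersurface of dimension $d\ge4$ is conformally flat if and only if it has, at
each point, a principal curvature of multiplicity at least $d-1$. So in the
setting of Corollary \ref{c:real}, with $p=1$ and $d\ge4$, {\em the polar variety
$\ol W_1(S)$ is smooth on $S_{reg}$ if and only if $M$ is conformally flat.}

\section{Degrees of arbitrary polar varieties}\label{s:5}

In this section $S$ may be reducible. The degree of a variety is the sum of the
degrees of all its irreducible components. For $1\le j\le d$ let $\delta_j$ and
$\ol\delta_j$ be the degrees of $W_j(S)$ and $\ol W_j(S)$, and put
$\delta_0:=\ol\delta_0:=\deg S$.

Theorem 13 of \cite{BGHSS} bounds the degree of a special polar variety by that
of the generic one, under hypotheses on dimension and non--emptiness. Related
bounds for polynomial functions with finitely many critical points are given in
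\cite{SS}. The following statement needs no such hypotheses and includes
components of excess dimension.

\begin{theorem}\label{th:deg}
Let $1\le i\le d$ and let $a$ be any $((d-i+1)\times n)$--matrix of full rank.
All irreducible components of $W_i(S,a)$ have codimension at most $i$ in $S$.
For each $0\le j\le i$, the degrees of the components of codimension $j$ add up
to at most $\delta_j$. In particular,
\[
\deg W_i(S,a)\le\delta_0+\cdots+\delta_i .
\]
The same holds for $\ol W_i(S,a)$ with $\ol\delta_j$ in place of $\delta_j$.
\end{theorem}

The first half of the proof is a local version of the fiber count in
\cite{BGHSS}. The second half adjoins generic linear forms, in the spirit of
the construction of L\^e cycles \cite{Mas}.

\begin{proof}
We treat the classic case. In the dual case one takes $V$, $N_x$ and $G_i$ for
$\widehat S$, as in Lemma \ref{l:lift}, and continues to measure degrees in
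$\A^n$.

The set $\mathcal W:=\{(x,E)\in S_{reg}\times G_i\mid N_x\cap E\ne0\}$ is a
locally trivial bundle over $S_{reg}$. Its fiber is an irreducible Schubert
variety of codimension $i$. Hence $\mathcal W$ has pure dimension
$\dim G_i+d-i$. All components of its fibers over $G_i$ therefore have dimension
at least $d-i$, which is the first assertion.

Fix $E_0\in G_i$ and let $\delta$ be the total degree of the components of
$W_i(S,E_0)$ of codimension $i$. Let $\mathcal M$ be the space of
$((d-i)\times n)$--matrices and consider
\[
\varphi:\mathcal W\times\mathcal M\to G_i\times\mathcal M\times\A^{d-i},\qquad
(x,E,P)\mapsto(E,P,Px).
\]
Source and target have the same pure dimension, and the target is smooth.

For general $(P_0,y_0)$, the linear space $\{P_0x=y_0\}$ meets the components in
question in $\delta$ points. These points lie in $S_{reg}$ and on no component
of higher dimension. They give $\delta$ isolated points of
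$\varphi^{-1}(E_0,P_0,y_0)$. A holomorphic map from a pure--dimensional complex
space to a manifold of the same dimension is open near any isolated point of a
fiber \cite{GR}. So all nearby fibers of $\varphi$ contain at least $\delta$
points. The general fiber contains exactly $\delta_i$ points. Hence
$\delta\le\delta_i$. This proves the case $j=i$, for all $i$ and $E_0$.

Components of codimension zero are components of $S$, so the case $j=0$ is
clear. Let $1\le j<i$ and choose $E'\in G_j$ general among the subspaces
containing $E_0$.

Let $x\in S_{reg}\setminus W_i(S,E_0)$. In $V/E_0$, the subspace
$(N_x+E_0)/E_0$ has dimension $p$, while $E'/E_0$ has codimension $p+j-1$. We
have $N_x\cap E'\neq0$ if and only if these two subspaces meet non--trivially.
This is a condition of codimension $j$ on $E'$. By counting the dimension of the
pairs $(x,E')$ we obtain
\[
\dim\big(W_j(S,E')\setminus W_i(S,E_0)\big)\le d-j .
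\]
Moreover $W_i(S,E_0)\subset W_j(S,E')$. Every component of $W_j(S,E')$ of
dimension greater than $d-j$ thus lies in $W_i(S,E_0)$. It follows that every
$(d-j)$--dimensional component of $W_i(S,E_0)$ is a component of $W_j(S,E')$.
The case already proved, applied to $j$ and $E'$, bounds their total degree by
$\delta_j$.
\end{proof}

\end{document}
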